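# Exact Minimax Rates for Reach Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax risk for estimating the reach of a $d$-dimensional $\mathcal C^k$ submanifold of $\mathbb R^D$ from $n$ i.i.d. points. For closed manifolds, it is $n^{-(k-2)/d}$ in general and $n^{-k/d}$ when the reach comes from a bottleneck. This removes the logarithmic factors from the bounds of Aamari, Berenfeld and Levrard. The estimator is the largest reach among the manifolds of the model that pass through the sample. We also describe the whole transition between the two regimes. For $d\ge2$, we obtain the exact rates in two settings left open by these authors: manifolds with boundary, and additive Gaussian noise.

## 1. Introduction

### 1.1 Reach and Geometric Inference

The reach $\mathrm{rch}(M)$ of a set $M\subset\mathbb R^D$, introduced by Federer [11], is the largest distance up to which points have a unique nearest neighbor in $M$. Most guarantees in geometric inference hold only at scales below the reach, so it is natural to estimate it from data.

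For a closed manifold, the reach is limited either by curvature or by a bottleneck, where two distant parts of $M$ face each other. Curvature is a second-order quantity, while the width of a bottleneck is a distance. One therefore expects two rates of estimation.

### 1.2 Earlier Work

- Aamari et al. [3] proved the curvature/bottleneck dichotomy, and gave the first rates for $\mathcal C^3$ manifolds with known tangent spaces.
- Berenfeld, Harvey, Hoffmann and Shankar [6] obtained the lower bounds $n^{-(k-2)/d}$ in general and $n^{-k/d}$ in the bottleneck case, with an estimator based on the convexity defect function.
- Cholaquidis, Fraiman and Moreno [8] gave a universally consistent estimator. Cotsakis [9] gave computable upper bounds on the reach of a compact set. Neither method exploits higher-order smoothness.
- The best upper bounds that we know of are those of Aamari, Berenfeld and Levrard [2, Theorem 6.6]. For closed manifolds and integers $k\ge3$, they reach $(\log n/n)^{(k-2)/d}$ in general. They reach $(\log n/n)^{k/d}$ when the curvature radius exceeds the weak feature size by a fixed margin $\alpha>0$. Avoiding knowledge of the model constants costs further logarithms. Boundaries and additive noise are listed there as open directions.

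These upper bounds rest on a uniform reconstruction of $M$ [4]. They inherit a logarithm from the largest hole in the sample, and for Hausdorff estimation with $k=2$ this logarithm is known to be necessary [14]. Hausdorff estimation has also been studied for $\mathcal C^2$ manifolds with boundary [1] and under Gaussian noise [13].

### 1.3 Contribution and Outline

We measure how far $M$ is from the bottleneck case by $\mathrm{gap}(M)=\mathrm{wfs}(M)-\mathrm{rch}(M)$, where $\mathrm{wfs}$ is the weak feature size. Let $\mathcal R_n(\beta)$ be the minimax risk over manifolds with gap at most $\beta$. Our main result is that, for every real $k\ge2$ and uniformly in $\beta\in[0,\infty]$,
$$
\mathcal R_n(\beta)\asymp\varepsilon_n+\min(\beta,\eta_n),
$$
with the following rates.

| Model | Bottleneck rate $\varepsilon_n$ | Curvature rate $\eta_n$ |
|---|---|---|
| Closed, $d\ge1$ | $n^{-k/d}$ | $n^{-(k-2)/d}$ |
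| With boundary, $d\ge2$ | $\left(\frac{\log n}{n}\right)^{\frac{k}{d+k-1}}(\log n)^{-\frac2{d+1}}$ | $\left(\frac{\log n}{n}\right)^{\frac{k-2}{d+k-1}}$ |
| Closed, Gaussian noise, $d\ge2$ | $\left(\frac{\log\log n}{\log n}\right)^{k}$ | $\left(\frac{\log\log n}{\log n}\right)^{k-2}$ |

In each model, one estimator achieves the bound for all $\beta$. It is the largest reach among the manifolds compatible with the data. Since it errs upwards, we only need to find one place where every compatible manifold has small reach. That place is determined by $M$, so the largest hole in the sample is typically elsewhere.

Optimizing a functional over all objects compatible with the data is a classical idea, both in one-sided inference [10] and in optimal recovery (see [12] for the maximum of a function). One-sided bounds for the reach appear in [9]. What is new here is the localized stability analysis and the resulting rates.

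- (Section 2) We define the models.
- (Section 3) We prove two one-sided stability bounds for the reach, one for each regime.
- (Section 4) We state the lower bounds and give estimators that match them.

All proofs are in the Appendix.

### 1.4 General Notation

We write $|\cdot|$ for Euclidean and operator norms, $B(x,r)$ for open balls, $\mathrm d(x,K)$ for the distance to a set and $\mathrm d_H$ for the Hausdorff distance. A point of $\mathbb R^d$ is written $w=(\bar w,w_d)$.

Let $m=\lceil k\rceil-1$. For a map $F$ on a convex set, $\|F\|_k$ is the maximum of the sup norms of $dF,\dots,d^mF$ and of the $(k-m)$-Hölder constant of $d^mF$.

Constants $c,C,s_0>0$ depend only on the parameters of the model, and never on $n$ or $\beta$. They depend on $D$ only in the Gaussian model.

## 2. Geometric and Statistical Model

**Definition 2.1.** Let $k\ge2$, $0<\tau<R$, $L\ge1$ and $\rho=1/(10L)$. The class $\mathcal B^k$ consists of the compact connected sets $M\subset\mathbb R^D$ with $\tau\le\mathrm{rch}(M)\le R$ that satisfy the following condition. For each $p\in M$, there are $a_p\in[0,\infty]$ and $\Phi_p:B(p,\rho)\to\mathbb R^D$ such that $\Phi_p(p)=0$, $d_p\Phi_p$ is orthogonal, $\|\Phi_p\|_k\le L$, and
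$$
M\cap B(p,\rho)=\Phi_p^{-1}\big(\{(w,0)\in\mathbb R^d\times\mathbb R^{D-d}: w_d\le a_p\}\big).
$$
For $d<D$, the class $\mathcal C^k\subset\mathcal B^k$ of closed manifolds is obtained by requiring $a_p=\infty$ for all $p$.

The charts distort distances by a factor between $0.9$ and $1.1$, and the boundary $\partial M$ corresponds to $w_d=a_p$. For $s\le\rho/2$, set
$$
V_p(s)=\{w\in\mathbb R^d:|w|\le s,\ w_d\le a_p\},\qquad \psi_p(w)=\Phi_p^{-1}(w,0).
$$
Then $\|\psi_p\|_k\le C$ and $M\cap B(p,s/2)\subset\psi_p(V_p(s))\subset M$.

**Definition 2.2.** Let $P$ have support $M$ and a density with values in $[f_{\min},f_{\max}]\subset(0,\infty)$ with respect to the volume measure of $M$. We observe an i.i.d. sample $\mathbb X_n=\{X_1,\dots,X_n\}$ from one of three models.

- *Closed model:* $M\in\mathcal C^k$ and $X_i\sim P$.
- *Boundary model:* $M\in\mathcal B^k$, $2\le d\le D$ and $X_i\sim P$.
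- *Gaussian model:* $M\in\mathcal C^k$, $M\subset B(0,R)$ and $X_i\sim P*\mathcal N(0,\sigma^2I_D)$, with $\sigma>0$ fixed and known.

The closed model contains the model of [2, 4], for $\tau=\mathrm{rch}_{\min}$ and suitable $L,R$. Indeed, if $\Psi_p$ is the parametrization used there, a chart is obtained by inverting $(v,z)\mapsto\Psi_p(v)+z$ with $z\perp T_pM$. The bound $R$ follows from the diameter bound in [2, Section 6.1].

## 3. One-Sided Stability of the Reach

### 3.1 Reach, Weak Feature Size and Gap

For a compact set $K$ with tangent cones $\mathrm{Tan}(K,p)$, Federer's formula [11, Theorem 4.18] reads
$$
\frac1{\mathrm{rch}(K)}=\sup_{p\ne q\in K}\kappa_K(p,q),\qquad \kappa_K(p,q)=\frac{2\,\mathrm d(q-p,\mathrm{Tan}(K,p))}{|q-p|^2}.\tag{1}
$$

A point $z\notin K$ is *critical* if it is a convex combination $\sum_j\lambda_jx_j$ of its nearest points in $K$. The weak feature size $\mathrm{wfs}(K)\ge\mathrm{rch}(K)$ is the infimum of $\mathrm d(z,K)$ over critical points. When the reach is positive, the critical points form a compact set, so this infimum is attained if it is finite.

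For a closed $\mathcal C^2$ manifold, let $R_\ell(M)=\min_p|\mathrm{II}_p|^{-1}$ be the minimal curvature radius. By [3, Theorem 3.4],
$$
\mathrm{rch}(M)=\mathrm{wfs}(M)\wedge R_\ell(M).\tag{2}
$$

### 3.2 Bottlenecks

The first bound refines the convex hull and midpoint inequalities of [5, 7]. Its useful feature is that the Hausdorff distance enters only through its square.

**Proposition 3.1.** *Let $K,K'$ be compact and let $z=\sum_j\lambda_jx_j$ be a critical point of $K$, with $\omega=\mathrm d(z,K)$. If $\varepsilon=\mathrm d_H(K,K')\le\omega/4$, then*
$$
\mathrm{rch}(K')\le\omega+\Big(\sum_j\lambda_j\,\mathrm d(x_j,K')^2\Big)^{1/2}+\frac{9\varepsilon^2}{\omega}.
$$

### 3.3 Curvature

The second bound only requires the manifolds to be close near two points. It does not use (2), so it also applies when there is a boundary.

**Definition 3.2.** Let $M,M'\in\mathcal B^k$, $p\in M$ and $s\le\rho/2$. We say that $M'$ has *$(s,\Lambda)$-contact* with $M$ at $p$ if there is a map $\psi':V_p(s)\to M'$ such that
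$$
\|\psi'\|_k\le\Lambda,\qquad\sup|\psi'-\psi_p|\le\Lambda s^k,
$$
and $\psi'(0)\in\partial M'$ whenever $p\in\partial M$.

**Proposition 3.3.** *Suppose that $M'$ has $(s,\Lambda)$-contact with $M$ at $p$. For every $q\in M\setminus\{p\}$ with $\mathrm d(q,M')\le\Lambda s^k$,*
$$
\frac1{\mathrm{rch}(M')}\ge\kappa_M(p,q)-C_\Lambda s^{k-2}.
$$
*If $k>2$ and both manifolds are closed, then also $1/R_\ell(M')\ge|\mathrm{II}_p|-C_\Lambda s^{k-2}$.*

Together, the two propositions give a modulus of continuity for the reach.

**Corollary 3.4.** *If $M,M'\in\mathcal C^k$ and $\mathrm d_H(M,M')\le\varepsilon$, then*
$$
\mathrm{rch}(M')-\mathrm{rch}(M)\le C\big(\varepsilon+\mathrm{gap}(M)\wedge\varepsilon^{1-2/k}\big).
$$

## 4. Optimal Reach Estimation

In each model, $\varepsilon_n$ and $\eta_n$ are the rates given in the table of Section 1.3, and
$$
\mathcal R_n(\beta)=\inf_{\hat r}\ \sup_{P:\ \mathrm{gap}(M)\le\beta}\mathbb E\,|\hat r-\mathrm{rch}(M)|.
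$$

### 4.1 Lower Bounds

**Theorem 4.1.** *Fix $d,D,k,\tau$. Let $L,R,f_{\max}$ be large enough and $f_{\min}$ small enough. In each of the three models, with $d\ge2$ in the Gaussian one, for $n$ large enough and all $\beta\in[0,\infty]$,*
$$
\mathcal R_n(\beta)\ge c\,(\varepsilon_n+\beta\wedge\eta_n).
$$

In the closed model, the two extreme cases for integers $k\ge3$ are due to [6].

### 4.2 Closed Manifolds

Define
$$
\hat r=\sup\{\mathrm{rch}(M'):M'\in\mathcal C^k,\ \mathbb X_n\subset M'\}.
$$
This estimator uses neither a bandwidth nor the density bounds. Here and below, the constraints are Borel in the pair formed by the candidate and the sample, so the suprema are universally measurable.

**Theorem 4.2.** *In the closed model, $\hat r\ge\mathrm{rch}(M)$ almost surely. For all $n\ge1$ and all $P$,*
$$
\Big(\mathbb E\,|\hat r-\mathrm{rch}(M)|^2\Big)^{1/2}\le C\Big(n^{-k/d}+\mathrm{gap}(M)\wedge n^{-(k-2)/d}\Big).
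$$

To compare with [2], consider its submodels $\mathcal P_\alpha=\{R_\ell(M)\ge\mathrm{wfs}(M)+\alpha\}$. By (2), the gap vanishes on $\mathcal P_\alpha$ when $\alpha\ge0$, and $\mathcal P_\alpha=\{\mathrm{gap}(M)\le|\alpha|\}$ when $\alpha\le0$.

The manifolds in our lower bound also belong to the model of [2] when its constants are large enough. Those used for the term $\varepsilon_n$ can be placed in any given $\mathcal P_\alpha$. Hence the minimax risk over $\mathcal P_\alpha$ is of exact order
$$
n^{-k/d}+\max(-\alpha,0)\wedge n^{-(k-2)/d}.
$$
The constant in the upper bound does not depend on $\alpha$. In particular, the fast rate holds at $\alpha=0$, so the slow lower bound quoted for $\alpha\le0$ in [2, Theorem 3.7] should be read for $\alpha<0$.

For a fixed margin $\alpha$, knowledge of the model constants can be dropped at no cost in the rates.

**Theorem 4.3.** *Let $k>2$. There is an estimator $\tilde r$, depending only on $d$ and $k$, with the following property. Whatever the other parameters, its risk is at most $Cn^{-(k-2)/d}$ over the closed model, and at most $C_\alpha n^{-k/d}$ over $\mathcal P_\alpha$ for every $\alpha>0$.*

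### 4.3 Manifolds with Boundary

A candidate with boundary could extend far beyond the sample, so interpolation is no longer enough. Let $h=(C_0\log n/n)^{1/(d+k-1)}$ with $C_0$ large. This is the usual scale in frontier estimation [15]. Call $M'\in\mathcal B^k$ *admissible* if:

1. $\mathbb X_n\subset M'$ and $\mathrm d_H(\mathbb X_n,M')\le h$;
2. every point of $\partial M'$ is within $h$ of some $X_i$ satisfying $\mathrm d(X_i,\partial M')\le h^k$.

Let $\hat r_\partial$ be the supremum of the reaches of admissible manifolds, or $\tau$ if there are none.

**Theorem 4.4.** *In the boundary model, for $n$ large enough and all $P$,*
$$
\mathbb E\,|\hat r_\partial-\mathrm{rch}(M)|\le C\big(\varepsilon_n+\mathrm{gap}(M)\wedge\eta_n\big).
$$

By Theorem 4.1, the logarithms are necessary here. A bump on a closed manifold is revealed by a single sample point. A dent in a boundary only creates an empty region, which can be confused with the many regions that are empty by chance. The worst case for a bottleneck is such a dent with a thin protrusion at its center, and this produces the factor $(\log n)^{-2/(d+1)}$.

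### 4.4 Gaussian Noise

We use denoised moments, as Wu and Yang [18] do for Gaussian mixtures. For a multi-index $a$, let $H_a(x)=\mathbb E(x+\mathrm i\sigma Z)^a$ with $Z\sim\mathcal N(0,I_D)$. Set $N=\lfloor\log n/(8\log\log n)\rfloor$. Call a distribution $P'$ of the model *admissible* if
$$
\Big|\frac1n\sum_{i=1}^nH_a(X_i)-\int x^a\,dP'\Big|\le n^{-1/4}\qquad\text{for all }|a|\le N.
$$
Let $\hat r_\sigma$ be the supremum of the reaches of their supports, or $\tau$ if there are none.

**Theorem 4.5.** *In the Gaussian model, for any $d\ge1$, for $n$ large enough and all $P$,*
$$
\mathbb E\,|\hat r_\sigma-\mathrm{rch}(M)|\le C\big(\varepsilon_n+\mathrm{gap}(M)\wedge\eta_n\big).
$$

The proof also shows that $M$ can be estimated in Hausdorff distance at rate $(\log\log n/\log n)^k$. This does not conflict with the lower bound $1/\log n$ of [13], which is proved with noncompact manifolds.

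## 5. Conclusion and Further Prospects

The reach of a closed manifold can be estimated without the logarithmic cost of uniform reconstruction. The same one-sided principle gives exact rates with a boundary and under Gaussian noise.

Some questions remain open. Our estimators are optimization problems over classes of manifolds, and we give no algorithm for them. We assume that $d$ and $k$ are known. For $d=1$, we do not treat curves with endpoints, and we do not prove the bottleneck lower bound under Gaussian noise.

## Appendix A. Proofs of Section 3

### A.1 Local Comparison of Two Manifolds

A subset of $V$ is *$r$-dense* if every point of $V$ is within $r$ of it. We start with a two-sided variant of the standard bound for functions with scattered zeros [17].

**Lemma A.1.** *There are $\delta\in(0,1)$ and $C$, depending only on $d$ and $k$, such that the following holds. Let $V=\{w\in\mathbb R^j:|w|\le s,\ w_j\le a\}$ with $1\le j\le d$ and $a\in[0,\infty]$. Let $g:V\to\mathbb R$ and $t\ge0$.*

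*(i) If $\{g\le t\}$ and $\{g\ge-t\}$ are both $\delta s$-dense in $V$, then $\sup|g|\le C(t+\|g\|_ks^k)$.*

*(ii) $s\sup|dg|+s^2\,\mathrm{Lip}(dg)\le C(\sup|g|+\|g\|_ks^k)$.*

*Proof.* Let $T$ be the Taylor polynomial of degree $m$ of $g$ at $0$. Then
$$
\sup|g-T|+s\sup|d(g-T)|+s^2\,\mathrm{Lip}(d(g-T))\le C\|g\|_ks^k.
$$
The set $V$ contains a half-ball of radius $s$. Equivalence of norms on polynomials thus gives $\sup_V|d^iT|\le Cs^{-i}\sup_V|T|$ for $i=1,2$. This proves (ii).

For small $\delta$, it also shows that within distance $\delta s$ of a maximizer of $|T|$, the polynomial $T$ keeps its sign and satisfies $|T|\ge\frac12\sup|T|$. That neighborhood meets both dense sets, which proves (i). ∎

We apply the lemma to vector-valued maps through the functions $\langle g,u\rangle$ with $|u|=1$.

Now let $M,M'\in\mathcal B^k$, $p\in M$ and $s\le s_0$. Let $\Phi'$ be the chart of $M'$ at a point of $M'\cap B(p,3s)$. On $V_p(s)$, write
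$$
\Phi'\circ\psi_p=(\Gamma,F)\in\mathbb R^d\times\mathbb R^{D-d}.\tag{3}
$$
Both components have $\|\cdot\|_k\le C$, and $|F(w)|\le2\,\mathrm d(\psi_p(w),M')$. Consider the condition
$$
\{w\in V_p(s):\mathrm d(\psi_p(w),M')\le s^k\}\ \text{ is $\delta s$-dense in }V_p(s).\tag{4}
$$
Under (4), Lemma A.1 gives $|F|\le Cs^k$ and $|dF|\le Cs$. The differential of $(\Gamma,F)$ is within $Cs$ of a fixed isometric embedding. Hence, for some orthogonal $d\times d$ matrix $O$,
$$
|F|\le Cs^k\quad\text{and}\quad|d\Gamma-O|\le Cs\qquad\text{on }V_p(s).\tag{5}
$$

**Lemma A.2.** *If $M,M'\in\mathcal C^k$ satisfy (4), then $M'$ has $(s,C)$-contact with $M$ at $p$. Moreover, every point of $M'\cap B(p,s/4)$ is within $Cs^k$ of $M$.*

*Proof.* By (5), the map $\psi'=\Phi'^{-1}(\Gamma,0)$ gives the contact. By (5) and the inverse function theorem, the image of $\Gamma$ contains $B(\Gamma(0),s/2)$. So the image of $\psi'$ contains $M'\cap B(p,s/4)$. ∎

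### A.2 Proof of Proposition 3.1

Let $x_j'\in K'$ be nearest to $x_j$. Put $z'=\sum\lambda_jx_j'$ and $e=(\sum\lambda_j|x_j'-x_j|^2)^{1/2}\le\varepsilon$. Then $|z'-z|\le\varepsilon$, and
$$
v:=\sum\lambda_j|x_j'-z'|^2\le\sum\lambda_j|x_j'-z|^2\le(\omega+e)^2.
$$
Hence $\mu=\mathrm d(z',K')$ satisfies $\omega/2\le\omega-2\varepsilon\le\mu\le\omega+e$.

We may assume $\mathrm{rch}(K')>0$. Let $y\in K'$ be nearest to $z'$, and let $u=(z'-y)/\mu$. This unit vector has nonpositive inner product with every vector of $\mathrm{Tan}(K',y)$. By (1),
$$
\mu=\sum\lambda_j\langle u,x_j'-y\rangle\le\frac{\sum\lambda_j|x_j'-y|^2}{2\,\mathrm{rch}(K')}=\frac{v+\mu^2}{2\,\mathrm{rch}(K')}.
$$
Therefore
$$
\mathrm{rch}(K')\le\frac{(\omega+e)^2+\mu^2}{2\mu}=\omega+e+\frac{(\omega+e-\mu)^2}{2\mu}\le\omega+e+\frac{9\varepsilon^2}{\omega}.\qquad∎
$$

### A.3 Proof of Proposition 3.3

Constants may depend on $\Lambda$. Put $\eta=s^{k-2}$. Since $\kappa_M\le1/\tau$, we may assume that $\eta$ is small.

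Let $p'=\psi'(0)$, $A=d_0\psi_p$ and $A'=d_0\psi'$. Lemma A.1(ii) gives
$$
\sup|d\psi'-d\psi_p|\le C\eta s,\qquad\mathrm{Lip}(d\psi'-d\psi_p)\le C\eta.
$$
In particular, $A'$ is close to an isometric embedding.

Let $H=\{w_d\le0\}$ if $p\in\partial M$, and $H=\mathbb R^d$ otherwise. Then $\mathrm{Tan}(M,p)=AH$ and $A'H\subset\mathrm{Tan}(M',p')$. This inclusion is an equality. Indeed, $\mathrm{Tan}(M',p')$ is always contained in a $d$-plane, and it is a half of that plane when $p'\in\partial M'$.

Let $r=|q-p|$. We will find $q'\in M'$ such that
$$
|q'-p'|\le(1+C\eta)r,\qquad\mathrm d(q-p,AH)\le\mathrm d(q'-p',A'H)+C\eta r^2.\tag{6}
$$
In both cases below, $A'v$ denotes the point of $A'H$ nearest to $q'-p'$.

*Case $r\ge s/2$.* Take $q'\in M'$ nearest to $q$. The vectors $q-p$ and $q'-p'$ differ by at most $C\eta s^2$. Moreover $|v|\le Cr$, so $|(A-A')v|\le C\eta sr$. This gives (6).

*Case $r<s/2$.* Write $q=\psi_p(w)$ with $w\in H$ and $|w|\le2r$, and take $q'=\psi'(w)$. Then
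$$
q-p=Aw+e,\qquad q'-p'=A'w+e',\qquad|e'|\le Cr^2,\qquad|e-e'|\le C\eta r^2.
$$
This gives the first part of (6). By the choice of $v$, we have $|A'(w-v)+e'|\le|e'|$, so $|w-v|\le Cr^2$. Consequently
$$
|A(w-v)+e|\le|A'(w-v)+e'|+C\eta r^2,
$$
which is the second part.

Applying (1) to $M'$ in (6) gives $\kappa_M(p,q)\le1/\mathrm{rch}(M')+C\eta$.

For the last assertion, let $q\to p$ in the second case, so that $q'\to p'$. On a closed $\mathcal C^2$ manifold, $\limsup_{q\to p}\kappa_M(p,q)=|\mathrm{II}_p|$. Thus (6) gives $|\mathrm{II}_p|\le|\mathrm{II}'_{p'}|+C\eta$, where $\mathrm{II}'$ is the second fundamental form of $M'$. ∎

### A.4 Proof of Corollary 3.4

Reaches lie in $[\tau,R]$, so we may assume that $\varepsilon$ is small. Condition (4) holds at every $p$ with $s=\varepsilon^{1/k}$. Lemma A.2, Proposition 3.3 and (1) then bound $\mathrm{rch}(M')-\mathrm{rch}(M)$ by $C\varepsilon^{1-2/k}$. Proposition 3.1 bounds it by $\mathrm{gap}(M)+C\varepsilon$. Take the smaller bound. ∎

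## Appendix B. Proofs of the Upper Bounds

### B.1 Proof of Theorem 4.2

Call $M'\in\mathcal C^k$ a *candidate* if it contains $\mathbb X_n$. Since $M$ is a candidate, $\xi=\hat r-\mathrm{rch}(M)$ lies in $[0,R]$. We may therefore assume that $n$ is large.

For $p\in M$ and $s\le s_0$, let $E(p,s)$ be the event that $\{w\in V_p(s):\psi_p(w)\in\mathbb X_n\}$ is $\delta s$-dense in $V_p(s)$. The set $V_p(s)$ is covered by boundedly many subsets of diameter at most $\delta s$ and volume at least $cs^d$. Hence
$$
\mathbb P(E(p,s)^c)\le Ce^{-cns^d}.\tag{7}
$$
On $E(p,s)$, Lemma A.2 applies at $p$ to all candidates simultaneously.

*Curvature bound.* Given $s$, choose nonrandom $p,q$ with $\kappa_M(p,q)\ge1/\mathrm{rch}(M)-s^{k-2}$. On $E(p,s)\cap E(q,s)$, Proposition 3.3 gives $\xi\le Cs^{k-2}$. Thus
$$
\mathbb P(\xi>Cs^{k-2})\le Ce^{-cns^d}.
$$
Integrating this tail and using $\xi\le R$ gives $\mathbb E\xi^2\le C\eta_n^2$.

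*Bottleneck bound.* Let $s_n=(C\log n/n)^{1/d}$ with $C$ large. The volume of $M$ is at most $1/f_{\min}$. A union bound over a net of $M$ therefore gives an event $\Omega$, of probability at least $1-n^{-2k}$, on which $E(p,s_n)$ holds for all $p$.

On $\Omega$, let $M'$ be a candidate. By Lemma A.2, every point of $M$ is within $Cs_n^k$ of $M'$. By the same lemma, $\mathrm d(\cdot,M)$ takes no value in $(Cs_n^k,s_n/4)$ on $M'$. Since $M'$ is connected and meets $M$, we get $\mathrm d_H(M,M')\le Cs_n^k$.

For $x\in M$, let $\zeta(x)$ be the supremum of $\mathrm d(x,M')$ over candidates. We have $\zeta(x)\le Cs^k$ on $E(x,s)$, and $\zeta(x)\le Cs_n^k$ on $\Omega$. So (7) gives $\mathbb E[\zeta(x)^2\mathbf 1_\Omega]\le C\varepsilon_n^2$.

Apply Proposition 3.1 at a critical point that realizes $\mathrm{wfs}(M)$. On $\Omega$,
$$
\xi\le\mathrm{gap}(M)+\Big(\sum\lambda_j\zeta(x_j)^2\Big)^{1/2}+Cs_n^{2k}.\tag{8}
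$$
The $x_j$ and $\lambda_j$ are nonrandom, and $s_n^{2k}=O(\varepsilon_n)$. Hence $(\mathbb E\xi^2)^{1/2}\le\mathrm{gap}(M)+C\varepsilon_n$. Taking the smaller of the two bounds proves the theorem. ∎

### B.2 Proof of Theorem 4.3

We penalize the size of the model, in the spirit of Lepski's method [16]. For $j\ge2$, model $j$ is the closed model with $\tau=f_{\min}=1/j$ and $R=L=j$. We omit $f_{\max}$, which was not used above. These models increase with $j$. Let $\mathcal S_j$ be the set of candidates in model $j$, and put $r_j(M')=R_\ell(M')\wedge2j$.

For $P$ in model $j$, define $u_n$ and $\xi_j$ as follows.

- If $\mathrm{gap}(M)=0$, let $u_n=\varepsilon_n$ and $u_n\xi_j=\sup_{\mathcal S_j}\mathrm{rch}(M')-\mathrm{rch}(M)$.
- Otherwise $\mathrm{rch}(M)=R_\ell(M)$ by (2). Let $u_n=\eta_n$ and $u_n\xi_j=\sup_{\mathcal S_j}r_j(M')-\mathrm{rch}(M)$.

In both cases $\mathbb E\xi_j^2\le C_j$, where $C_j$ depends only on $j,d,k$. In the first case this is Theorem 4.2. In the second, it follows from (7) and the last assertion of Proposition 3.3, applied at a point of maximal curvature.

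Set $W_j=2^jC_j$ and
$$
\tilde r=0\vee\sup_{j\ge2}\ \sup_{M'\in\mathcal S_j}\min\{\mathrm{rch}(M')-W_j\varepsilon_n,\ r_j(M')-W_j\eta_n\}.
$$

Let $P$ belong to model $i$. The terms with $j<i$ are at most $\mathrm{rch}(M)+u_n\xi_i$. A term with $j\ge i$ is at most $\mathrm{rch}(M)+u_n(\xi_j-W_j)$, and $\mathbb E(\xi_j-W_j)_+\le C_j/W_j=2^{-j}$. Summing over $j$ gives $\mathbb E(\tilde r-\mathrm{rch}(M))_+\le Cu_n$.

In the other direction, the choice $j=i$, $M'=M$ gives $\tilde r\ge\mathrm{rch}(M)-W_i\eta_n$. On $\mathcal P_\alpha$, it gives $\tilde r\ge\mathrm{rch}(M)-W_i\varepsilon_n$ as soon as $W_i\eta_n\le\alpha\wedge1$. The finitely many remaining values of $n$ are absorbed in $C_\alpha$. ∎

### B.3 Proof of Theorem 4.4

Note that
$$
\eta_n\asymp h^{k-2},\qquad\varepsilon_n=\eta_n(n\eta_n)^{-2/(d+1)}.\tag{9}
$$
Let $\bar h=(C_0\log n/n)^{1/d}$, and let $\Omega$ be the event that $M$ is admissible and $\mathrm d_H(\mathbb X_n,M)\le\bar h$. For $x\in\partial M$, the set
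$$
\{y\in M\cap B(x,h/2):\mathrm d(y,\partial M)\le h^k\}
$$
has mass at least $ch^{d+k-1}$. Union bounds over nets of $M$ and $\partial M$ give $\mathbb P(\Omega^c)\le1/n$, which is negligible.

We work on $\Omega$, where $\hat r_\partial\ge\mathrm{rch}(M)$. Let $M'$ be admissible. Then $\mathrm d_H(M,M')\le h$. Steps 1 and 2 below use only the admissibility of $M$ and $M'$, so their roles can be exchanged.

For $p\in M$, use (3) with the chart $\Phi'$ of $M'$ at the sample point nearest to $p$. Let $a'$ be the boundary level of this chart, and put $G=\Gamma_d-a'$. At sample points, $F=0$ and $G\le0$.

Let $s$ be a large multiple of $h$. The sample is $Ch$-dense in $V_p(s)$, so (4) and (5) hold. Hence, for some unit vector $\nu$,
$$
G\le2h\quad\text{and}\quad|\nabla\Gamma_d-\nu|\le Cs\qquad\text{on }V_p(s).\tag{10}
$$

*Step 1: points far from the boundary.* Let $s=Ah$ and suppose $a_p\ge s$. If $A$ is large, then (10) gives, for $|w|\le s/2$,
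$$
G(w)\le G(w+s\nu/2)-s/4\le-s/8.
$$
So $\psi'=\Phi'^{-1}(\Gamma,0)$ maps $V_p(s/2)$ into $M'$, and $M'$ has $(h,C)$-contact with $M$ at $p$. The bound on $G(0)$ also shows that $\mathrm d(p,\partial M')>h$.

Fix such an $A$. Every point of $\partial M'$ is within $h$ of some $p\in M$, which must then satisfy $a_p<Ah$. By symmetry, either both boundaries are empty or
$$
\mathrm d_H(\partial M,\partial M')\le Ch.\tag{11}
$$

*Step 2: points near the boundary.* Suppose $a:=a_p<Ah$. Let $s=A'h$ with $A'$ much larger than $A$. Until $A'$ is fixed, constants do not depend on it. Define $g(\bar w)=G(\bar w,a)$ for $|\bar w|\le s/2$.

By (11), $a'$ is finite and $|g|\le Ch$. With (10), this gives $|\bar\nu|\le C/A'+Cs$, so $\nu_d$ is close to $\pm1$. The bound $G(0,a-s/2)\le2h$ excludes the minus sign. Thus $\partial_dG\ge1/2$ on $V_p(s)$.

We now show that $g$ is small. Fix $\bar w$ with $|\bar w|\le s/2-Ch$.

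- Condition 2 for $M$ gives a sample point $\psi_p(v)$ with $|\bar v-\bar w|\le Ch$ and $a-v_d\le Ch^k$. Since $G(v)\le0$, we get $g(\bar v)\le Ch^k$.
- Condition 2 for $M'$, together with (11), gives a sample point $\psi_p(v)$ with $|\bar v-\bar w|\le Ch$ and $G(v)\ge-Ch^k$. Since $G$ increases in its last variable, we get $g(\bar v)\ge-Ch^k$.

Fix $A'$ large enough for Lemma A.1 to apply to $g$. It yields
$$
|g|\le Ch^k,\qquad\mathrm{Lip}(\nabla g)\le C\eta_n.\tag{12}
$$
On $V_p(s/2)$, define
$$
\psi'(w)=\Phi'^{-1}\big(\Gamma_1(w),\dots,\Gamma_{d-1}(w),\ \Gamma_d(w)-g(\bar w),\ 0\big).
$$
We have $G(w)\le g(\bar w)$, with equality when $w_d=a$. So $\psi'$ takes values in $M'$ and sends $\{w_d=a\}$ into $\partial M'$. By (5) and (12), it gives $(h,C)$-contact at $p$.

*Step 3: curvature bound.* Contact now holds at every point of $M$. Proposition 3.3 gives $\hat r_\partial-\mathrm{rch}(M)\le C\eta_n$. By symmetry, we also have $\mathrm d_H(M,M')\le Ch^k$.

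*Step 4: bottleneck bound.* Fix $p\in M$, and let $\zeta(p)$ be the supremum of $\mathrm d(p,M')$ over admissible $M'$. We have
$$
\mathrm d(p,M')\le C\big(|F(0)|+G(0)_+\big).
$$
Applying (5) at a scale of order $\bar h$ gives $|F(0)|\le C\bar h^k$. In the case of Step 1, $G(0)<0$. In the case of Step 2, $G(0)\le g(0)$, and we bound $g(0)$ as follows.

For $u\le h$ and each of the $2^{d-1}$ orthants $\mathcal O$ of $\mathbb R^{d-1}$, consider the box
$$
\{v:\bar v\in\mathcal O,\ |\bar v|\le u,\ a-\eta_nu^2\le v_d\le a\}.
$$
These boxes do not depend on $M'$. Except with probability $Ce^{-cn\eta_nu^{d+1}}$, each of them contains some $v$ with $\psi_p(v)\in\mathbb X_n$. At these points, $g(\bar v)\le C\eta_nu^2$.

The points $\bar v$ meet every orthant, so their convex hull contains $0$. Average the first-order Taylor expansions of $g$ at $0$ with the corresponding weights. The linear terms cancel, and (12) gives $g(0)\le C\eta_nu^2$. For $u>h$, this inequality already follows from (12).

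Integrating the tail and using (9), we obtain
$$
\mathbb E[\zeta(p)^2\mathbf 1_\Omega]\le C(\bar h^{2k}+\varepsilon_n^2).
$$
Both $\bar h^k$ and $h^{2k}$ are $O(\varepsilon_n)$. As in (8), Proposition 3.1 now bounds the risk by $\mathrm{gap}(M)+C\varepsilon_n$. Together with Step 3, this proves the theorem. ∎

### B.4 Proof of Theorem 4.5

Write $X_1=Y+\sigma Z'$ with $Y\sim P$. Every nonconstant monomial in $Z'+\mathrm iZ$ has mean zero, so $\mathbb EH_a(X_1)=\int x^a\,dP$. For $|a|\le N$, Jensen's inequality gives $\mathbb EH_a(X_1)^2\le(CN)^N\le n^{1/4}$. By Chebyshev's inequality, $P$ is admissible except with probability $(N+1)^Dn^{-1/4}$, which is negligible.

By Corollary 3.4, it suffices to show that any two admissible distributions $P,P'$ have supports satisfying
$$
\varepsilon:=\mathrm d_H(M,M')\le CN^{-k}.
$$
By symmetry, assume $\varepsilon=\mathrm d(x_0,M)$ with $x_0\in M'$. If a polynomial $\Pi$ has degree at most $N$ and its coefficients have $\ell^1$ norm at most $C^N$, then
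$$
\Big|\int\Pi\,d(P-P')\Big|\le2C^Nn^{-1/4}\le n^{-1/8}.\tag{13}
$$
The right side is smaller than any fixed power of $1/N$.

Fix an integer $j$ with $2j>2k+d$. Choose an odd $l\asymp N$ with $2jl+2m\le N$, and let $T_l$ be the Chebyshev polynomial of degree $l$. Define
$$
K(x)=\Big(\frac{T_l(t)}{lt}\Big)^{2j},\qquad t=\frac{|x-x_0|}{2R}.
$$
This is a polynomial in $x$, with coefficients of $\ell^1$ norm at most $C^N$. Since $|T_l(t)|=|\sin(l\arcsin t)|$ for $t\le1$, we have on $B(0,R)$
$$
0\le K(x)\le C(1+N|x-x_0|)^{-2j},\qquad K(x)\ge c\ \text{ if }|x-x_0|\le c/N.
$$
Therefore $\int K\,dP'\ge cN^{-d}$. If $\varepsilon>\rho/4$, then $\int K\,dP\le CN^{-2j}$, which contradicts (13). So $\varepsilon\le\rho/4$.

Let $p\in M$ be nearest to $x_0$. Let $F$ consist of the last $D-d$ coordinates of $\Phi_p$, and let $Q$ be its Taylor polynomial of degree $m$ at $x_0$. Then $|Q(x_0)|=|F(x_0)|\ge\varepsilon/2$.

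Since $F$ vanishes on $M\cap B(p,\rho)$, we have $|Q(x)|\le C|x-x_0|^k$ on $M$. Using $P(B(x_0,r))\le Cr^d$ and summing over dyadic shells gives
$$
\int|Q|^2K\,dP\le CN^{-d-2k}.
$$

In the parametrization of $M'$ at $x_0$, the map $Q$ takes the form $T(w)+O(|w|^k)$. Here $T$ is a polynomial of degree at most $m$, with $|T(0)|\ge\varepsilon/2$. Equivalence of norms on polynomials gives $\int_{|w|\le c/N}|T|^2\ge cN^{-d}\varepsilon^2$. Hence
$$
\int|Q|^2K\,dP'\ge cN^{-d}\varepsilon^2-CN^{-d-2k}.
$$
Applying (13) to $|Q|^2K$ gives $\varepsilon\le CN^{-k}$. ∎

## Appendix C. Proof of Theorem 4.1

We use the standard testing bound. Suppose that $\mathrm{rch}(M_i)\le\mathrm{rch}(M_0)-\Delta$ for $1\le i\le J$, and that the laws $Q_i$ of the samples satisfy
$$
\mathrm{TV}\Big(Q_0,\frac1J\sum_{i=1}^JQ_i\Big)\le\frac12.
$$
Thresholding at $\mathrm{rch}(M_0)-\Delta/2$ shows that every estimator has risk at least $\Delta/8$ under one of these laws.

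In each model, we obtain $\Delta\asymp\varepsilon_n$ with zero gaps, and $\Delta\asymp\beta\wedge\eta_n$ with gaps at most $\beta$. The theorem follows by taking the larger bound.

### C.1 Two Families of Manifolds

All our manifolds are images of a few fixed smooth manifolds under diffeomorphisms that are bounded in $\|\cdot\|_k$ and $\mathcal C^2$-close to the identity. Our densities are bounded above and below. After a fixed dilation and an isometric embedding in $\mathbb R^D$, all the distributions thus belong to the models, under the assumptions of the theorem. Embedding changes neither the reach nor the weak feature size.

Fix a smooth even function $\phi$ supported in $[-1,1]$, with $0\le\phi\le\phi(0)=1$ and $\phi''(0)=-1$.

**Spheres.** For a smooth function $g$ on the unit sphere of $\mathbb R^{j+1}$, let $S_g=\{(1+g(x))x:|x|=1\}$. Let $A_g$ be the closed region between $S_g$ and the sphere of radius $3$. If $\|g\|_{\mathcal C^2}\le\eta$ is small, then both $K=S_g$ and $K=A_g$ satisfy
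$$
1-C\eta\le\mathrm{rch}(K)\le\mathrm{wfs}(K)\le1+\eta.\tag{14}
$$
The first inequality follows from [11, Theorem 4.19]: for a diffeomorphism $\Theta$ of the ambient space,
$$
\frac1{\mathrm{rch}(\Theta K)}\le\mathrm{Lip}(\Theta^{-1})^2\Big(\frac{\mathrm{Lip}(\Theta)}{\mathrm{rch}(K)}+\mathrm{Lip}(d\Theta)\Big).
$$
The last one holds because a point enclosed by $S_g$ and farthest from it is critical.

Suppose also that $g$ attains its maximum at $x$, that its second derivative along some great circle through $x$ equals $-\gamma$, and that $0\le g(x)\le\gamma/10$. The normal curvature in that direction is $(1+g(x))^{-1}+\gamma(1+g(x))^{-2}$, and $S_g$ bends towards the enclosed region. By (1), both sets then satisfy
$$
\mathrm{rch}(K)\le1-\gamma/4.\tag{15}
$$

**Flat bottlenecks.** Let $u:[0,3]\to[0,1]$ be smooth on $[0,3)$, zero on $[0,1]$, positive on $(1,3)$, and equal to $\sqrt{1-(r-2)^2}$ for $r\in[2,3]$. Let $\chi_0\ge0$ be smooth, equal to $1$ on $[0,3/2]$ and to $0$ on $[2,3]$.

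Take $t>0$ and smooth functions $g_\pm$ supported in the unit ball of $\mathbb R^j$, where $j\ge1$. The two sheets
$$
\big\{\big(x,\ \pm(u+t\chi_0)(|x|)+g_\pm(x)\big):|x|\le3\big\}
$$
form a closed connected hypersurface $\Sigma(g_+,g_-)\subset\mathbb R^{j+1}$. Let $U(g_+,g_-)$ be the closed ball of radius $10$ with the open region between the sheets removed. Let $2\omega$ be the distance between the parts of the two sheets that lie over $\{|x|\le3/2\}$.

**Lemma C.1.** *If $t$ is small and $\|g_\pm\|_{\mathcal C^2}\le t/2$, then $\Sigma$ and $U$ both have reach and weak feature size equal to $\omega$. Moreover, $R_\ell(\Sigma)\ge c$ with $c$ independent of $t$.*

*Proof.* As $t\to0$, $\Sigma$ converges in $\mathcal C^2$ to an immersed sphere whose only double points lie over $\{|x|\le1\}$. Hence the curvature of $\Sigma$ is bounded independently of $t$. So is $\kappa_\Sigma(p,q)$, except for pairs on opposite sheets over $\{|x|\le3/2\}$. For such pairs, $\kappa_\Sigma(p,q)\le2/|p-q|\le1/\omega$. Since $\omega\le2t$, formula (1) gives $\mathrm{rch}(\Sigma)\ge\omega$ for small $t$.

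A shortest segment between the two parts lies over $\{|x|\le5/4\}$. By minimality, its midpoint is at distance exactly $\omega$ from $\Sigma$, so it is critical. Thus $\mathrm{wfs}(\Sigma)\le\omega$.

Between the sheets, nearest points in $U$ and in $\Sigma$ coincide. Elsewhere, the nearest point in $U$ is unique. So the same conclusion holds for $U$. ∎

We fix such a $t$. By taking it small and then dilating, we can make $R_\ell-\mathrm{wfs}$ exceed any prescribed $\alpha$, as claimed in Section 4.2.

### C.2 Closed Model

Take $j=d$ and $h=c_0n^{-1/d}$. Let $P_0$ be uniform on $M_0$, and let $P_1$ be its image under the perturbation. In both constructions below, the perturbation moves a mass at most $Ch^d$. Hence $\mathrm{TV}(Q_0,Q_1)\le Cnh^d\le1/2$ for small $c_0$.

*Bottleneck term.* Take $M_0=\Sigma(0,0)$ and $M_1=\Sigma(-ch^k\phi(|\cdot|/h),0)$. By Lemma C.1, both gaps vanish and $\Delta=ch^k/2$.

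*Curvature term.* Take $M_0=S_0$ and $M_1=S_g$, where $x_1$ is a point of the sphere and
$$
g(x)=\eta h^2\phi(|x-x_1|/h),\qquad\eta=c(\beta\wedge h^{k-2}).\tag{16}
$$
Then $\|g\|_k\le C$ and $\|g\|_{\mathcal C^2}\le C\eta$. By (14), the gaps are at most $\beta$ when $c$ is small. By (15), we can take $\Delta=\eta/4$.

### C.3 Boundary Model

Take $j=d-1$ and $h=(c_0\log n/n)^{1/(d+k-1)}$. We place congruent perturbations at $J\asymp h^{-(d-1)}$ centers $x_i$ that are $3h$-separated. Each $M_i$ carries one perturbation, and $P_i$ is uniform on $M_i$.

*Curvature term.* Take $M_0=A_0$ and $M_i=A_g$, with $g$ as in (16) centered at $x_i$. Again the gaps are at most $\beta$ and $\Delta=\eta/4$. Here $M_i\subset M_0$.

*Bottleneck term.* Take $M_0=U(0,0)$ and $M_i=U(g_i,0)$, where $|x_i|\le1/2$ and
$$
g_i(x)=\phi(|x-x_i|/h)\,\big(c_1h^{k-2}|x-x_i|^2-e\big),\qquad e=c_2\varepsilon_n.
$$
Since $e=o(h^k)$, we have $\|g_i\|_k\le C$, and Lemma C.1 applies for small $c_1$. As $\min g_i=-e$, all gaps vanish and $\Delta=e/2$.

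The set $M_i\setminus M_0$ lies over $\{g_i<0\}$. By (9), and for small $c_2$,
$$
P_i(M_i\setminus M_0)\le Ce\Big(\frac{e}{c_1h^{k-2}}\Big)^{(d-1)/2}\le\frac1{4n}.
$$

*Testing.* In both constructions, the sets $M_0\setminus M_i$ are disjoint and have the same $P_0$-mass $q\le Ch^{d+k-1}$. Let $\tilde Q_i$ be the law of $n$ independent uniform points in $M_0\cap M_i$. Then $\mathrm{TV}(Q_i,\tilde Q_i)\le1/4$.

The density of $\tilde Q_i$ with respect to $Q_0$ is $(1-q)^{-n}$ times the indicator that no point falls in $M_0\setminus M_i$. Therefore
$$
\chi^2\Big(\frac1J\sum_i\tilde Q_i,\ Q_0\Big)=\frac{(1-q)^{-n}}J+\frac{J-1}J\Big(\frac{1-2q}{(1-q)^2}\Big)^n-1\le\frac{n^{Cc_0}}J.
$$
Since $d\ge2$, $J$ grows polynomially in $n$, and the right side tends to $0$ for small $c_0$. The testing bound applies.

### C.4 Gaussian Model

Suppose that $P_0$ and $P_1$ are supported in $B(0,R)$ and have the same moments of degree less than $N$. Let $\bar P_i=P_i*\mathcal N(0,\sigma^2I_D)$. Expand the densities of the $\bar P_i$ with respect to $\mathcal N(0,\sigma^2I_D)$ in Hermite polynomials. The Cauchy–Schwarz inequality gives
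$$
4\,\mathrm{TV}(\bar P_0,\bar P_1)^2\le\sum_{|a|\ge N}\frac{\big(\int x^a\,d(P_0-P_1)\big)^2}{\sigma^{2|a|}\,a!}\le\Big(\frac CN\Big)^N.
$$
With $N=\lceil4\log n/\log\log n\rceil$, we get $\mathrm{TV}(Q_0,Q_1)\le n\,\mathrm{TV}(\bar P_0,\bar P_1)\to0$.

To match moments, we use a rotational version of the out-of-phase waves of [13]. Take $j=d\ge2$, and let $\theta$ be the polar angle of the first two coordinates. Let $\chi$ be a smooth cutoff with values in $[0,1]$, independent of $\theta$, and vanishing near the set where these two coordinates are zero.

Perturb the sphere, or either sheet of $\Sigma(0,0)$, by $\pm b\chi\cos(\lambda N\theta)$ with $\lambda\ge1$ an integer. Let $P_i$ be the image of the uniform distribution. It is invariant under rotation by $2\pi/N$. Hence a polynomial of degree less than $N$ has the same integral as its average over all rotations in $\theta$.

The integral of that average depends on $\pm\cos(\lambda N\theta)$ only through its law for uniform $\theta$. This law depends neither on the sign nor on $\lambda$. So the moments of degree less than $N$ agree in both constructions below.

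*Curvature term.* Let $\chi=1$ near the great circle of the first two coordinates. Put $\eta=c(\beta\wedge N^{2-k})$ and $b=\eta/N^2$. Take
$$
M_0=S_{b\chi\cos N\theta},\qquad M_1=S_{b\chi\cos\lambda N\theta}.
$$
By (14) and (15), $\mathrm{rch}(M_0)\ge1-C\eta$ and $\mathrm{rch}(M_1)\le1-\lambda^2\eta/4$. Fix $\lambda$ large, and then $c$ small. Both gaps are at most $\beta$, and we can take $\Delta=\eta$.

*Bottleneck term.* Let $\chi$ be supported in the unit ball of $\mathbb R^d$, with maximum $1$. Put $b=cN^{-k}$ and $g=b\chi\cos N\theta$. Take $M_0=\Sigma(g,g)$ and $M_1=\Sigma(g,-g)$. Both gaps vanish by Lemma C.1.

For $M_1$, a point where $g=-b$ gives $2\omega\le2t-2b$. For $M_0$, the two parts of the sheets are separated by the region between the graphs of $g+t$ and $g-t$. Hence, for small $c$,
$$
2\omega\ge\frac{2t}{\sqrt{1+\mathrm{Lip}(g)^2}}\ge2t-Cb^2N^2\ge2t-b.
$$
We can thus take $\Delta=b/2\asymp\varepsilon_n$. This completes the proof of Theorem 4.1. ∎
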